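\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amstext,amssymb,amsthm,amsfonts}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lev}{Lev}

\begin{document}


\setcounter{tocdepth}{1}
\title{Schwartz spaces of modules over Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Schwartz spaces of real algebraic varieties to systems of equations in noncommuting coordinates, which are linear combinations of the operators $x_j$ and $\partial_j$. If the Levi form of the coordinates is positive, we prove that every such system has closed range on Schwartz functions and is solvable in tempered distributions under its compatibility conditions. For arbitrary coordinates we prove a vanishing theorem in higher degrees, which is sharp for generic coordinates. No assumption is made on the system.
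\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Schwartz space of an algebraic set $X\subset\bR^k$ was defined by Elazar and Shaviv \cite{ES} as a quotient of $\cS(\bR^k)$, following the smooth case \cite{AG}; see \cite{E,Sh} for further generalizations. A closely related space is obtained by dividing $\cS(\bR^k)$ by the equations of $X$. This second construction makes sense for any finitely generated module over the polynomial ring. By the division theorems of H\"ormander, \L ojasiewicz and Malgrange \cite{H1,L,Mal} it always gives a Fr\'echet space, and it is an exact functor, however singular the module is. The goal of this paper is to prove the same for modules over noncommutative algebras of differential operators.

Such quotients appear whenever one studies the tempered distributions that solve a system of differential equations, and it is often hard to decide whether they are Hausdorff (see \cite{AGKL,CS}). Some hypothesis is needed. The operator $x-\partial_x$ is not onto on tempered distributions on $\bR$, and a rotation vector field on $\bR^4$ whose frequencies have a Liouville ratio has non-closed range on $\cS(\bR^4)$. We place a hypothesis on the {\bf coordinates} in which the system is written, and none on the system itself.

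Let $V$ be a complex subspace of the span of the operators $x_j,\partial_j$ on $\bR^N$. Its \emph{Levi form} is the Hermitian form $\Lev(v):=[v^*,v]$, where $v^*$ is the formal adjoint. Its \emph{Levi index} $q(V)$ is the largest dimension of a subspace of $V$ whose elements commute and on which $\Lev\leq0$. Thus $q(V)=0$ exactly when the Levi form is positive definite. We allow in addition ordinary coordinates $t\in\bR^k$. Denote by $\Lambda$ the algebra generated by $t_1,\dots,t_k$ and $V$, acting on $\cS:=\cS(\bR^k\times\bR^N)$. The \emph{Schwartz space} of a finitely generated right $\Lambda$-module $M=\Lambda^p/I$ is
$$\cS(M):=M\otimes_\Lambda\cS=\cS^p/I\cS,$$
with the quotient topology. Its dual $\Hom_\Lambda(M,\cS^*)$ is the space of \emph{tempered solutions} of $M$. If $N=0$ and $M=\bC[X]$, then $\cS(M)$ maps onto the complexification of the space of \cite{ES}, and coincides with it for nonsingular $X$.

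For {\bf positive Levi form} we prove the following:

\begin{enumerate}
\item $\cS(M)$ is a Fr\'echet space for every $M$, and $M\mapsto\cS(M)$ is exact. That is, every matrix over $\Lambda$ has closed range, and $\cS$ is a flat $\Lambda$-module (Corollary \ref{flat}).

\item Every system over $\Lambda$ is solvable in tempered distributions under its algebraic compatibility conditions (Corollary \ref{solvable}).

\item If $U\subset\bR^k$ is Zariski open, then every tempered solution of $M$ on $U\times\bR^N$ extends to a tempered solution on $\bR^k\times\bR^N$ (Corollary \ref{extension}).

\item A Nullstellensatz: if $k=0$, then every nonzero $M$ has a nonzero tempered solution, and $I$ is determined by the tempered solutions (Theorem \ref{nullstellensatz}).
\end{enumerate}

For example, let $B$ be a complex $N\times N$ matrix such that $B+B^*$ is positive definite, and put
$$X_j:=x_j+\sum_lB_{jl}\partial_l .$$
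The transposes of the $X_j$ span a space with positive Levi form. So if $P$ is any matrix of polynomials in $t$ and $X_1,\dots,X_N$, and $\eta$ is a vector of tempered distributions, then $P\xi=\eta$ has a tempered solution if and only if $Q\eta=0$ for every row $Q$ of such polynomials with $QP=0$. Here $[X_i,X_j]=B_{ij}-B_{ji}$ is arbitrary. Hence every Weyl algebra occurs, with all of its modules, holonomic or not. The same assertion for $B=0$ is Malgrange's theorem.

For {\bf arbitrary $V$} our main result (Theorem \ref{main}) states that for every $M$
$$\Tor_i^\Lambda(M,\cS)=0\ \text{ for }i>q(V),\qquad \Tor^\Lambda_{q(V)}(M,\cS)\text{ is Hausdorff}.$$
For $V$ in an open dense subset of each Grassmannian the bound is attained, so the flat dimension of $\cS$ over $\Lambda$ equals the Levi index (Proposition \ref{sharp}). We do not determine the flat dimension for all the remaining $V$; see the end of Section \ref{general}.

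Vanishing theorems governed by a Levi form go back to \cite{AnG}. For systems of differential equations they were proved, in microfunctions, in \cite{SKK,KS} for smooth characteristic varieties, and the case of certain unions of two components is studied in \cite{KKO}. For a single operator, positivity is exploited by the inequalities of Tr\`eves \cite{T}. In the present setting the number of equations, the singularities, the multiplicities and the lower order terms are all arbitrary.

The proof is by induction on $\dim V$. Translations of phase space move a free resolution of $M$ inside a compact family of resolutions, and the limits at infinity come from smaller subspaces of $V$. We glue their contracting homotopies and find that the homology is finite dimensional. The operators that commute with $V$ then force it to vanish. Localization at infinity is due to H\"ormander \cite[Section 10.2]{H2}, and is the basis of the method of limit operators \cite{RRS}. An induction of this shape was used by Helffer and Nourrigat \cite{HN}, and the operator norms we use are weighted versions of those of \cite{Sj}.

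{\bf Structure of this paper:} {\bf Section \ref{prelim}} collects the background. In {\bf Section \ref{gluing}} we introduce the compact families of resolutions and show how to glue homotopies. {\bf Section \ref{pure}} treats the case $k=0$. In {\bf Section \ref{general}} we add the coordinates $t$, by stratifying the support of $M$ in $\bR^k$ and using the description of Schwartz functions on an open set as functions flat on its complement. An algebraic proposition needed in Section \ref{gluing} is proved in Appendix \ref{appendix}.

All functions are complex valued. Unless otherwise stated, a module is a finitely generated right module. We write $\langle y\rangle:=(1+|y|^2)^{1/2}$.

\section{Preliminaries}\label{prelim}

We need some facts on Schwartz functions (\ref{prelim-schwartz}), linear operators (\ref{prelim-linear}), coherent states (\ref{prelim-coherent}) and complexes of Fr\'echet spaces (\ref{prelim-frechet}).

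\subsection{Schwartz functions}\label{prelim-schwartz}
We use Schwartz functions and tempered functions on affine Nash manifolds as in \cite{AG}. Nash functions are tempered, and tempered functions multiply Schwartz functions.

\subsubsection{Theorem (\cite[Theorem 5.4.1]{AG})}\label{open}
If $U\subset\bR^n$ is open and semi-algebraic, then extension by zero identifies $\cS(U)$ with the closed subspace of $\cS(\bR^n)$ of functions all of whose derivatives vanish off $U$.

\subsubsection{Theorem (\cite{H1})}\label{division}
For any polynomial $f$, the subspace $f\cS(\bR^n)$ of $\cS(\bR^n)$ is closed.

\subsubsection{Lemma}\label{hadamard}
If $Y$ is an affine Nash manifold, $g:Y\to\bR$ a Nash submersion and $Z=g^{-1}(0)$, then $0\to\cS(Y)\xrightarrow{g}\cS(Y)\to\cS(Z)\to0$ is exact.

Proof: Restriction is onto by \cite[Theorem 4.6.1]{AG}. On $Y\setminus Z$ the function $1/g$ is Nash. So a Nash tubular neighborhood and a tempered partition of unity \cite[Theorem 4.4.1]{AG} reduce the rest to the projection $Z\times\bR\to\bR$, for which it is Hadamard's lemma. \qed

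\subsection{Linear operators}\label{prelim-linear}
Let $\cL_N$ be the complex span of $x_j,\partial_j$ on $\bR^N$. The commutator is a symplectic form on $\cL_N$. We call a subspace \emph{commutative} if its elements commute.

\subsubsection{Definitions}\label{def-algebra}
Let $V$ be a complex vector space of dimension $d$, and let $\iota:V\to\cL_N$ be a linear map, {\bf not necessarily injective}. Pull back the commutator and $\Lev$ to $V$, and define $q(\iota)$ as in the introduction. It does not increase when $\iota$ is restricted to a subspace. Let $A=A(\iota)$ be the algebra generated by $V$ with the relations $vw-wv=[\iota v,\iota w]$. It acts on $\cS(\bR^N)$.

Symmetrization identifies $A$, as a vector space, with the polynomials on the dual space $V^\vee$. Let $F_l\subset A$ be the polynomials of degree at most $l$. Translation by $\xi\in V^\vee$ is an automorphism $\tau_\xi$ of $A$, with $\tau_\xi v=v+\xi(v)$.

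If the commutator has rank $2n$ on $V$, then $A$ is a polynomial ring in $d-2n$ variables over the $n$-th Weyl algebra. So it is Noetherian of global dimension $d-n$ \cite[Section 7.5]{MR}.

\subsubsection{Suitable coordinates}\label{coordinates}
Every automorphism of $\cL_N$ that preserves commutators and adjoints is conjugation by a metaplectic operator, which is an automorphism of $\cS(\bR^N)$ \cite[Chapter 4]{F}. The words ``in suitable coordinates'' will mean ``after such a conjugation''. By Witt's theorem, in suitable coordinates:
\begin{enumerate}
\item a commutative subspace on which $\Lev$ is positive (negative) definite is spanned by the operators $x_j-\partial_j$ (respectively $x_j+\partial_j$), $j\leq s$;
\item a subspace stable under adjoints is spanned by $x_j$, $j\leq b$, and $\partial_j$, $j\leq a$, where $a\leq b$.
\end{enumerate}
For $\eps>0$ let $\sigma_\eps$ be the linear automorphism of $\cL_N$ that multiplies each $x_j\pm\partial_j$ by $e^{\pm\eps}$. It preserves commutators, and $\Lev(\sigma_\eps v)<\Lev(v)$ for $v\neq0$.

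\subsubsection{Lemma}\label{lagrangian}
A commutative subspace $L\subset\cL_N$ with $\Lev\leq0$ lies in an $N$-dimensional subspace with the same two properties.

Proof: This holds for $\sigma_\eps L$ by \ref{coordinates}(1). Let $\eps\to0$ and take a limit point in the Grassmannian. \qed

\subsection{Coherent states}\label{prelim-coherent}
For $y\in\bR^{2N}$ let $\rho(y)$ be the unitary operator of translation by $y$ in phase space, and let $\varphi_y:=\rho(y)\varphi_0$, where $\varphi_0$ is the normalized Gaussian. The following facts are standard (cf. \cite{F}). The operators $\rho(y)\rho(y')$ and $\rho(y+y')$ differ by a scalar of modulus one. For a suitable normalization of $dy$ one has $u=\int(u,\varphi_y)\varphi_y\,dy$. A tempered distribution $u$ is Schwartz if and only if $(u,\varphi_y)$ decays rapidly. Finally, there is an $\bR$-linear map $\pi:\bR^{2N}\to V^\vee$, depending linearly on $\iota$, such that
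$$\rho(y)^{-1}a\rho(y)=\tau_{\pi(y)}a\qquad(a\in A).$$
The map $\pi$ is injective if $\iota(V)+\iota(V)^*=\cL_N$. It is onto if $\Lev$ is positive definite on $V$, since then $\iota$ is injective and $\iota(V)\cap\iota(V)^*=0$.

\subsubsection{Definition}
A continuous operator $G$ on $\cS(\bR^N)$ is \emph{moderate} if its \emph{kernel} $G(y,y'):=(G\varphi_{y'},\varphi_y)$ satisfies, for some $C,n$ and $\eps>0$,
$$|G(y,y')|\leq C\langle y\rangle^ne^{-\eps|y-y'|}.$$
Moderate operators form an algebra containing the polynomial differential operators. They remain moderate when variables are added (that is, under $G\mapsto G\otimes1$), and in suitable coordinates, because the kernel of a metaplectic operator has Gaussian decay away from the graph of its symplectic map.

Let $Y$ be a closed Nash submanifold of a Euclidean space. A family $(G_t)_{t\in Y}$ is \emph{tempered} if its kernel is smooth in $t$, and each derivative of the kernel by a Nash differential operator on $Y$ is bounded by some $C\langle t\rangle^n\langle y\rangle^ne^{-\eps|y-y'|}$. Tempered families form an algebra, which acts continuously on $\cS(Y\times\bR^N)$. We use the same words for matrices of operators.

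\subsubsection{Definition}\label{def-split}
Let $(P_\bullet,\delta)$ be a complex of finitely generated free $A$-modules. It \emph{splits in degree $i$} if $g\delta+\delta g'=1$ on $P_i\otimes_A\cS(\bR^N)$ for some moderate operators $g,g'$. It is \emph{$q$-split} if it splits in all degrees $i>q$. A module is \emph{$q$-split} if a free resolution of it is. This does not depend on the resolution, as any two are homotopy equivalent over $A$.

\subsection{Complexes of Fr\'echet spaces}\label{prelim-frechet}
Fix $q\geq0$. Call a complex $K_\bullet$ of Fr\'echet spaces \emph{good} if $H_i(K)=0$ for $i>q$ and $\delta K_{q+1}$ is closed. All maps are assumed continuous.

\subsubsection{Lemma}\label{frechet}
\begin{enumerate}
\item If $K\to K'$ is a quasi-isomorphism, then $K$ is good if and only if $K'$ is.
\item If $0\to K'\to K\to K''\to0$ is exact and $K',K''$ are good, then $K$ is good.
\end{enumerate}

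Proof: (1) Write $Z_q$ for cycles. The map $Z_q(K)\oplus K'_{q+1}\to Z_q(K')$ is onto, hence open, and the preimage of $\delta K'_{q+1}$ is $\delta K_{q+1}\oplus K'_{q+1}$.

(2) Only closedness needs a proof. Let $b_n\in\delta K_{q+1}$ converge to $b$. The map $K_{q+1}\to\delta K''_{q+1}$ is open, so there is a convergent sequence $u_n\to u$ with $b_n-\delta u_n\in K'_q$. As $H_{q+1}(K'')=0$, these elements lie in $\delta K'_{q+1}$. Hence so does $b-\delta u$. \qed

\section{Families of resolutions and gluing}\label{gluing}

In this section and the next, $\cS:=\cS(\bR^N)$.

\subsection{Definition}
Fix $V,p,m$. Put $E_0:=\bC^p$, $E_1:=E_0\otimes F_m$ and $E_{j+1}:=E_j\otimes F_1$ for $j\geq1$. Fix Hermitian norms on these spaces, and let $\tau_\xi$ act on all the factors $F_l$ simultaneously. Given $\iota$, define
$$\delta:E_j\otimes A\to E_{j-1}\otimes A,\qquad(f\otimes a)\otimes b\mapsto f\otimes ab .$$
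An \emph{admissible complex} $\gamma=(\iota,T_\bullet)$ consists of $\iota$ and of subspaces $T_j\subset E_j$, zero unless $0\leq j\leq d+2$, such that $(T_\bullet\otimes A,\delta)$ is a complex. Let $p_j(\gamma)$ be the orthogonal projection onto $T_j$. Through $(\iota,p_\bullet)$ we regard the admissible complexes as a subset of a finite dimensional vector space. The translations $\tau_\xi$ act on this set.

By a \emph{system of relations} we mean a sequence $J$ of subspaces $J_l\subset\bC^p\otimes F_l$, $l\geq0$, with $J_lF_1\subset J_{l+1}$. Its \emph{Hilbert function} is $l\mapsto\dim J_l$. Put $M(J):=A^p/\bigcup_lJ_l$. Every module $A^p/I$ has this form, with $J_l=I\cap(\bC^p\otimes F_l)$.

The following proposition is proved in Appendix \ref{appendix}.

\subsection{Proposition}\label{standard}
For every function $H$ there is an $m$ with the following property. For any $\iota$ and any system of relations $J$ with Hilbert function $H$, put
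$$T_0:=\bC^p,\qquad T_1:=J_m,\qquad T_{j+1}:=\ker(\delta:T_j\otimes F_1\to T_{j-1}\otimes A).$$
Then $\dim T_j$ depends only on $H$ and $j$, and vanishes for $j>d+2$. Moreover, for every $l\geq0$ the sequence
$$\cdots\to T_3\otimes F_{l-2}\to T_2\otimes F_{l-1}\to T_1\otimes F_l\to J_{m+l}\to0$$
is exact. In particular $T_\bullet\otimes A$ is a free resolution of $M(J)$.

\subsubsection{An important remark}\label{compact}
We call $(\iota,T_\bullet)$ the \emph{standard complex} of $J$. It depends continuously on $(\iota,J)$, where $J$ is viewed in a product of Grassmannians, because it is built from kernels of maps of constant rank. The conditions defining $J$ are closed. So for fixed $H$, and $\iota$ in a compact set, the standard complexes form a {\bf compact} translation invariant set.

\subsection{Adapted norms}
Let $\gamma=(\iota,T_\bullet)$ be admissible, and put $\gamma_y:=\tau_{\pi(y)}\gamma$. By \ref{prelim-coherent} the operator
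$$W_y:=\tau_{\pi(y)}\otimes\rho(y)^{-1}$$
on $E_\bullet\otimes\cS$ commutes with $\delta$. So it is an isomorphism from the complex $T_\bullet\otimes\cS$ of $\gamma$ onto that of $\gamma_y$. For a moderate operator $G:T_j\otimes\cS\to T_i\otimes\cS$ and $0<\eps\leq1$ define
$$\widetilde G(y,y'):=\tau_{\pi(y)}G(y,y')\tau_{\pi(y')}^{-1},\qquad
\|G\|_\eps:=\sup_y\int|\widetilde G(y,y')|\,e^{\eps|y-y'|}dy'.$$
Here $\widetilde G(y,y')$ maps $\tau_{\pi(y')}T_j$ to $\tau_{\pi(y)}T_i$, and $|\cdot|$ is its operator norm. We call $G$ \emph{uniform} if $\|G\|_\eps<\infty$ for some $\eps$.

The kernels $\widetilde G$ compose by integration, so $\|GG'\|_\eps\leq\|G\|_\eps\|G'\|_\eps$. The kernels $\widetilde1$ and $\widetilde\delta$ are bounded by a Gaussian in $y-y'$, because $1$ and $\delta$ commute with $W_y$ and $\tau_\xi$ is polynomial in $\xi$. This bound is independent of $T_\bullet$, and of $\iota$ in a bounded set. From $G=G\cdot1$ we get
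$$|\widetilde G(y,y')|\leq C\|G\|_\eps e^{-\eps|y-y'|}.$$
It follows that the norms are complete, and that $1+r$ has a uniform inverse if $\|r\|_\eps<1$.

Let $\Pi_yu:=(u,\varphi_y)\varphi_y$, and $\Pi_D:=\int_D\Pi_y\,dy$ for a measurable $D\subset\bR^{2N}$.

\subsection{Lemma (gluing)}\label{glue}
Let $\cK$ be a compact set of admissible complexes that split in degree $i$. Let $C_0>0$ and $0<\eps_0\leq1$. Then there are a neighborhood $\cN$ of $\cK$ and constants $C$ and $0<\eps\leq\eps_0$ such that the following holds.

Suppose that $\gamma$ is admissible and $\gamma_y\in\cN$ for all $y\in D$. Let $e$ be an operator on $T_i\otimes\cS$ with $e\delta=0$ and $\|e\|_{\eps_0}\leq C_0$. Then there is $h:T_{i-1}\otimes\cS\to T_i\otimes\cS$ with
$$h\delta=\Pi_De+r,\qquad\|h\|_\eps\leq C,\qquad\|r\|_\eps\leq\tfrac12 .$$

Proof: We work in a bounded neighborhood of $\cK$, on which $\|1\|_1\leq c$ for some $c$. Fix $\alpha\in\cK$ and moderate operators $g,g'$ with $g\delta+\delta g'=1$ in degree $i$ of $\alpha$. For an admissible $\beta$ define operators on the complex of $\beta$ by
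$$g_\beta:=p_i(\beta)\,g\,p_{i-1}(\alpha),\qquad g'_\beta:=p_{i+1}(\beta)\,g'\,p_i(\alpha),$$
$$R_\beta:=g_\beta\delta+\delta g'_\beta-1 .$$
The entries of $R_\beta p_i(\beta)$ are linear combinations of finitely many fixed moderate operators, with coefficients continuous in $\beta$, and $R_\alpha=0$. So there are $n$ and $\eps_1>0$ such that the kernels of $g_\beta$ and of $R_\beta$ are at most
\begin{equation}\label{local}
\eta\langle z\rangle^ne^{-\eps_1|z-z'|},
\end{equation}
where $\eta$ is bounded in the case of $g_\beta$, and $\eta\to0$ as $\beta\to\alpha$ in the case of $R_\beta$.

Let $G$ be an operator on the complex of $\gamma_y$ whose kernel is bounded by \eqref{local}, and let $\eps\leq\frac12\min(\eps_0,\eps_1)$. Since $\tau_\xi$ is polynomial in $\xi$,
$$\int|\widetilde G(z,z')|\,e^{\eps|z'|}dz'\leq C'\eta\,e^{\eps_0|z|},$$
with $C'$ independent of $\gamma,y,G$. Put $G^y:=eW_y^{-1}GW_y$. Then
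$$|\widetilde{G^y}(y,y')|\leq\int|\widetilde e(y,y+z)|\,|\widetilde G(z,y'-y)|\,dz,$$
and therefore
\begin{equation}\label{row}
\int|\widetilde{G^y}(y,y')|\,e^{\eps|y-y'|}dy'\leq C'C_0\eta .
\end{equation}
Choose a neighborhood of $\alpha$ on which, for $G=R_\beta$, the right hand side is at most $1/(2c)$.

Finitely many of these neighborhoods cover $\cK$. Let $\eps$ be small enough for all of them. Take subordinate smooth compactly supported functions $\psi_\nu\geq0$ on the ambient vector space, whose sum is $1$ on a neighborhood $\cN$ of $\cK$. From now on let $g_\beta,g'_\beta,R_\beta$ denote the convex combinations, with weights $\psi_\nu(\beta)$, of the operators constructed above. We still have $g_\beta\delta+\delta g'_\beta=1+R_\beta$. Define
\begin{equation}\label{formula}
h:=\int_D\Pi_y\,e\,W_y^{-1}g_{\gamma_y}W_y\,dy,\qquad r:=\int_D\Pi_y\,e\,W_y^{-1}R_{\gamma_y}W_y\,dy .
\end{equation}
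As $W_y$ commutes with $\delta$ and $e\delta=0$, we get $h\delta=\Pi_De+r$. The adapted kernel of an operator $\int_D\Pi_yG^ydy$ at $(y_0,y')$ is $\int_D\widetilde1(y_0,y)\widetilde{G^y}(y,y')\,dy$. So its norm is at most $c$ times the supremum over $y$ of the integrals \eqref{row}. This gives both bounds. \qed

\subsection{Proposition (stability)}\label{stability}
Let $q\geq-1$, and let $\cK$ be a compact set of $q$-split admissible complexes. There are a neighborhood $\cN$ of $\cK$ and constants $C,\eps$ such that:
\begin{enumerate}
\item If $\gamma_y\in\cN$ for all $y$, then there are $h_j:T_j\otimes\cS\to T_{j+1}\otimes\cS$, $j\geq q$, with $\|h_j\|_\eps\leq C$ and $h_{j-1}\delta+\delta h_j=1$ for $j>q$.
\item Let $\gamma(t)$, $t\in Y$, be a family of such complexes, with fixed $\iota$ and with projections $p_j$ that are Nash in $t$. Then the operators $h_jp_j$ may be chosen to form tempered families.
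\end{enumerate}

Proof: We use descending induction, starting from $h_{d+2}=0$. Suppose that $i>q$ and that $h_j$ is constructed for $j\geq i$. Put $e:=1-\delta h_i$. Then $e\delta=\delta-\delta(1-\delta h_{i+1})=0$, and $\|e\|_\eps$ is bounded independently of $\gamma$. After shrinking $\cN$ and $\eps$, Lemma \ref{glue} with $D=\bR^{2N}$ gives $h\delta=e+r$. It follows that $r\delta=0$, so $r=re$ and $h\delta=(1+r)e$. Take $h_{i-1}:=(1+r)^{-1}h$. This proves (1).

In (2), extend all operators by zero on the orthogonal complements of the $T_j$. The projections $p_j(\gamma(t)_y)$ are Nash in $(t,y)$. So they and the functions $\psi_\nu(\gamma(t)_y)$ are tempered. Thus the entries of $W_y^{-1}g_{\gamma(t)_y}W_y$ are finite sums of terms $a(t,y)\rho(y)G\rho(y)^{-1}$, with $a$ a tempered function and $G$ a fixed moderate operator. By induction $e$ is a tempered family. Differentiating \eqref{formula} under the integral sign shows that $h$ is tempered, and hence so is $r=h\delta-e$. The operators $b_t:=(1+r_t)^{-1}$ satisfy one moderate bound for all $t$. The identity $b_t-b_{t'}=-b_t(r_t-r_{t'})b_{t'}$ shows that $b_t$ is smooth, and that its derivatives are sums of products of $b_t$ and derivatives of $r_t$. So $b_t$ is tempered as well. \qed

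\section{The case without ordinary coordinates}\label{pure}

For $k=0$ we prove more than vanishing and closed range: there are continuous linear homotopies.

\subsection{Theorem}\label{split}
Every $A(\iota)$-module is $q(\iota)$-split.

We first show that above the Levi index, finite dimensional homology has to vanish.

\subsection{Lemma}\label{vanishing}
Let $i>q(\iota)$. If $\Tor^A_j(M,\cS)=0$ for $j>i$ and $\Tor^A_i(M,\cS)$ is finite dimensional, then $\Tor_i^A(M,\cS)=0$.

Proof: Suppose it is not zero. Let $Z\subset\cL_N$ consist of the operators that commute with $\iota(V)$. They are $A$-linear, so they act on $\Tor_i^A(M,\cS)$. A nonzero scalar is not a commutator on a nonzero finite dimensional space, so $Z$ is commutative. As $Z$ is the symplectic complement of $\iota(V)$, it is contained in $\iota(V)$, and the commutator has rank $2(N-\dim Z)$ on $V$. By \ref{def-algebra} the global dimension of $A$ is $N+\dim\ker\iota$.

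Write $Z=Z_+\oplus Z_-$, orthogonally for the Levi form, with $\Lev$ positive definite on $Z_+$ and $\Lev\leq0$ on $Z_-$. In suitable coordinates $Z_+$ is spanned by $c_j:=x_j-\partial_j$, $j\leq s$. Then $Z_-$ commutes with all the $c_j$ and $c_j^*$, so it involves only the other $N-s$ variables. By Lemma \ref{lagrangian} it lies in a commutative space $L$ of dimension $N-s$ in these variables, with $\Lev\leq0$. The space $L$ commutes with $Z$, so $L\subset\iota(V)$. Considering $\iota^{-1}(L)$ we get
\begin{equation}\label{index}
q(\iota)\geq N-s+\dim\ker\iota .
\end{equation}

The $c_j$ have a common eigenvector in $\Tor_i^A(M,\cS)$, with eigenvalues $\zeta_j$. Put $\cS_l:=\cS/\sum_{j\leq l}(c_j-\zeta_j)\cS$. The operator $c_{l+1}-\zeta_{l+1}$ is injective on $\cS_l$. Indeed, conjugating by some $\rho(y)$ we may assume $\zeta=0$, and the $c_j$ are weighted shifts of Hermite coefficients. The long exact sequences now give, by induction on $l$, that $\Tor^A_j(M,\cS_l)=0$ for $j>i+l$, and that $\Tor^A_{i+l}(M,\cS_l)$ is the common kernel of the $c_j-\zeta_j$, $j\leq l$, on $\Tor^A_i(M,\cS)$. So $\Tor^A_{i+s}(M,\cS_s)\neq0$, and $i+s\leq N+\dim\ker\iota$. By \eqref{index} this contradicts $i>q(\iota)$. \qed

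\subsection{Proposition (localization at infinity)}\label{infinity}
Let $\gamma$ be a standard complex and $q=q(\iota)$. If all the limit points of $\gamma_y$ as $y\to\infty$ are $q$-split, then so is $\gamma$.

Proof: By \ref{compact} the limit points form a compact set $\cK$, and every neighborhood of $\cK$ contains $\gamma_y$ for all large $y$. We construct uniform operators $h_j$ with $h_{j-1}\delta+\delta h_j=1$ by descending induction, starting from $h_{d+2}=0$. Let $i>q$, suppose that $h_j$ is given for $j\geq i$, and put $e:=1-\delta h_i$. Then
$$e\delta=0,\qquad e^2=e,\qquad\delta e=\delta .$$
We must find a uniform $h_{i-1}$ with $h_{i-1}\delta=e$.

Step 1 -- a solution modulo finite rank. Apply Lemma \ref{glue} with $D$ the complement of a large ball $D'$. We get $h\delta=e+r'$, where $r'=r-\Pi_{D'}e$ and $\|r\|_\eps\leq\frac12$. Then $r'\delta=0$, so $r'=r'e$. The map $y\mapsto\Pi_y$ is continuous for $\|\cdot\|_\eps$, so $\Pi_{D'}$ is a limit of Riemann sums. Hence $r'=r''+\lambda$, with $\|r''\|_\eps<1$ and $\lambda$ uniform of finite rank. Put
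$$h':=e(1+r'')^{-1}h,\qquad\mu:=e(1+r'')^{-1}\lambda e .$$
Then $h'\delta=(1+\mu)e$, and $\mu=e\mu e$ is uniform of finite rank.

Step 2 -- exactness. A cycle $u$ of degree $i$ is homologous to $eu$, and $eu=-\mu u$ by Step 1. So $H_i(T_\bullet\otimes\cS)$ is finite dimensional. The higher homology vanishes by induction, so $H_i(T_\bullet\otimes\cS)=0$ by Lemma \ref{vanishing}. As $e$ kills boundaries, $\delta$ is injective on the image of $e$.

Step 3 -- removing the error. The operator $\mu$ is killed by a polynomial $(1+X)^n\theta(X)$, with $n\geq1$, $\theta(0)=0$ and $\theta(-1)\neq0$. Write $1=\alpha(X)(1+X)^n+\beta(X)\theta(X)$. Then $\varpi:=\beta(\mu)\theta(\mu)$ is a uniform idempotent of finite rank with $\varpi=e\varpi e$. The uniform operator $h'':=\alpha(\mu)(1+\mu)^{n-1}h'$ satisfies $h''\delta=e-\varpi$.

By Step 2, $\delta$ is injective on the finite dimensional image of $\varpi$. The coherent states separate the points of $\cS$ and span a dense subspace. So there is a finite sum $\lambda'$ of operators $u\mapsto(u,f\otimes\varphi_y)\,f'\otimes\varphi_{y'}$, with $f\in T_{i-1}$ and $f'\in T_i$, such that $\varpi\lambda'\delta\varpi=\varpi$. Such a sum is uniform. As $(1-\delta h'')\delta=\delta\varpi$, the operator
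$$h_{i-1}:=h''+\varpi\lambda'(1-\delta h'')$$
satisfies $h_{i-1}\delta=e$. \qed

\subsection{Proof of Theorem \ref{split}}
We use induction on $d=\dim V$, for all $N$ and $\iota$ at once. For $d=0$ all modules are free. Let $d>0$, let $M=M(J)=A^p/I$, and let $\gamma=(\iota,T_\bullet)$ be the standard complex of $J$. Note that $I=T_1A$.

Case 1 -- $T_1$ is fixed by $\tau_\xi$ for some $\xi\neq0$. The stabilizer of $T_1$ is an algebraic subgroup of $V^\vee$, so it contains $\bC\xi$. Hence $I$ is stable under the derivation $\partial_\xi$ of $A$ given by $\partial_\xi v=\xi(v)$. Let $A'$ be the subalgebra generated by $\ker\xi$, and take $v\in V$ with $\xi(v)=1$. Then $A=\bigoplus_lA'v^l$. If $\sum_{l\leq n}a_lv^l\in I$ with $a_l\in(A')^p$, then applying $\partial_\xi^n$ gives $a_n\in I$, and by induction all the $a_l$ lie in $I$. So $M=M'\otimes_{A'}A$ for an $A'$-module $M'$. A free resolution of $M'$ induces one of $M$ with the same matrices, and the induction hypothesis applies.

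Case 2 -- $\pi$ is injective. By Case 1 we may assume that the stabilizer of $T_1$ is trivial. Then $\xi\mapsto\tau_\xi T_1$ is an isomorphism of $V^\vee$ onto a locally closed subvariety $O$ of a Grassmannian. As $y\to\infty$ also $\pi(y)\to\infty$, so all the limit points of $\tau_{\pi(y)}T_1$ lie in $\overline O\setminus O$. This is an invariant variety of dimension less than $d$, so its points have nontrivial stabilizers. By \ref{compact} the limit points of $\gamma_y$ are standard complexes, and by Case 1 they are $q(\iota)$-split. Now apply Proposition \ref{infinity}.

Case 3 -- the general case. Put $\iota(V)+\iota(V)^*$ in the form \ref{coordinates}(2). Then $\iota=\iota_0+\ell$, where $\iota_0$ takes values in $\cL_a$ and $\ell$ takes values in the span of $x_{a+1},\dots,x_b$. The maps $\iota$ and $\iota_0$ define the same commutator and the same Levi form on $V$. On $\bR^a$ the map $\iota_0$ falls under Case 2. Adding variables, we see that all the standard complexes for $\iota_0:V\to\cL_N$ are $q(\iota)$-split.

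Apply Proposition \ref{stability} to the compact translation invariant set of those with the Hilbert function of $J$. For small $s>0$, all the translates of $(\iota_0+s\ell,T_\bullet)$ lie in $\cN$, so this complex is $q(\iota)$-split. A dilation of $x_{a+1},\dots,x_b$ carries it to $\gamma$. \qed

\subsection{Theorem (Nullstellensatz)}\label{nullstellensatz}
Assume that $\Lev$ is positive definite on $V$. If $M=A^p/I$ is nonzero, then so is $\cS(M)$. Moreover, an element of $A^p$ lies in $I$ if and only if it kills all the tempered solutions of $M$.

Proof: Let $c$ be an isomorphism of $V$ onto the span of the operators $x_j-\partial_j$ in $d$ new variables. We work with Schwartz functions on $\bR^{N+d}$, and put $\iota_s:=s\iota+(1-s)c$ for $0\leq s\leq1$. Each $\iota_s$ has positive definite Levi form, and its commutator is $s^2$ times that of $\iota$. For $s>0$ the dilation $v\mapsto v/s$ is an isomorphism $A(\iota)\to A(\iota_s)$. It carries $J_l:=I\cap(\bC^p\otimes F_l)$ to a system of relations $J^s$. As $s\to0$ these converge to the system $J^0$ spanned by leading homogeneous parts, and $M(J^0)=\operatorname{gr}M$. So the standard complexes $\gamma^s$ of the $J^s$ form a continuous path on $[0,1]$.

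Consider the compact set of all standard complexes for the maps $\iota_s$, with this Hilbert function. By Theorem \ref{split} and Proposition \ref{stability}, each of them has an operator $h_0$ with $\delta h_0\delta=\delta$, and the kernels of these operators satisfy a common moderate bound. Call a complex \emph{null} if $H_0(T_\bullet\otimes\cS)=0$. For a null complex $\delta h_0=1$, so it is $(-1)$-split. The equation $\delta h_0=1$ passes to weak limits of kernels, so a limit of null complexes is null.

Suppose that $\gamma^s$ is null and $s>0$. As $\pi$ is onto, the operators $W_y$ show that all the translates of $\gamma^s$ are null. So their closure $\cK$ consists of $(-1)$-split complexes. A translate of $\gamma^{s'}$ is obtained from a translate of $\gamma^s$ by replacing $\iota_s$ with $\iota_{s'}$ and dilating the $T_j$ by the factor $s/s'$. Hence for $s'$ near $s$ all the translates of $\gamma^{s'}$ lie in any given neighborhood of $\cK$, and $\gamma^{s'}$ is null by Proposition \ref{stability}.

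If $\cS(M)=0$, then the same equation $\delta h_0=1$ holds on $\bR^N$, and it persists when variables are added. So $\gamma^1$ is null. By the last two paragraphs $\gamma^0$ is null. But the nonzero graded module $\operatorname{gr}M$ over the polynomial ring $A(c)$ maps onto $\bC=A(c)/(V)$, and $\cS/c(V)\cS\neq0$ because $c(V)\cS$ is orthogonal to the Gaussian. This contradiction proves the first assertion.

Now let $a\in A^p\setminus I$. By Theorem \ref{split}, $\cS$ is flat and $\cS(M)$ is a Fr\'echet space. So the nonzero space $\cS((aA+I)/I)$ injects into $\cS(M)$. By the Hahn--Banach theorem some tempered solution does not vanish on $a\cS$. \qed

\section{The general case}\label{general}

We return to the notation of the introduction: $V\subset\cL_N$, $q=q(V)$, $\Lambda=\bC[t]\otimes A$ and $\cS=\cS(\bR^k\times\bR^N)$. Call a $\Lambda$-module $M$ \emph{good} if the complex $P_\bullet\otimes_\Lambda\cS$ is good, where $P_\bullet$ is a resolution of $M$ by finitely generated free modules. By Lemma \ref{frechet} this does not depend on the resolution, and an extension of good modules is good.

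For $0\neq f\in\bR[t]$ put $U:=\{f\neq0\}\subset\bR^k$, $\cS_U:=\cS(U\times\bR^N)$ and $\widehat\cS:=\cS/\cS_U$.

\subsection{Lemma}\label{completion}
If $f$ is injective on $M$ and $M/fM$ is good, then the complex $P_\bullet\otimes_\Lambda\widehat\cS$ is good.

Proof: By Theorem \ref{division} the spaces $\cS/f^n\cS$ are Fr\'echet. We claim that $\widehat\cS=\varprojlim\cS/f^n\cS$. By Theorem \ref{open}, $\cS_U=\bigcap_nf^n\cS$, so we only need to lift an element of the limit to $\cS$. Such an element is given by a formal series $\sum_nf^nu_n$ with $u_n\in\cS$. Take $\chi\in C_c^\infty(\bR)$ equal to $1$ near $0$. If $\eps_n$ tends to zero fast enough, then $\sum_n\chi(f/\eps_n)f^nu_n$ converges in $\cS$. Its sum is the required lift, since $(1-\chi(f/\eps_n))u_n\in\cS_U$ and each $f^n\cS$ is closed.

Put $K^n:=P_\bullet\otimes_\Lambda(\cS/f^n\cS)$. The cone of $f:P_\bullet\to P_\bullet$ resolves $M/fM$, and its tensor product with $\cS$ maps quasi-isomorphically to $K^1$. So $K^1$ is good. The kernel of the surjection $K^{n+1}\to K^n$ is isomorphic to $K^1$, so all the $K^n$ are good.

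It remains to show that an element of $\varprojlim K^n_i$, $i\geq q$, is a boundary if all of its components are. Choose a primitive $w_n$ of the $n$-th component. The difference between $w_n$ and the image of $w_{n+1}$ is a cycle of degree $i+1>q$, hence a boundary. So we may change $w_2,w_3,\dots$ successively by boundaries to make them compatible. \qed

\subsection{Theorem}\label{main}
Let $V\subset\cL_N$ be any subspace, and let $M$ be any finitely generated right $\Lambda$-module. Then $\Tor_i^\Lambda(M,\cS)=0$ for $i>q(V)$, and $\Tor^\Lambda_{q(V)}(M,\cS)$ is Hausdorff.

Proof: We show that $M$ is good by induction on the dimension of the quotient of $\bR[t]$ by the annihilator of $M$, starting from $M=0$. An ideal $\mathfrak p\subset\bR[t]$ that is maximal among the annihilators of nonzero elements of $M$ is prime, and the submodule killed by $\mathfrak p$ is torsion free over $\bR[t]/\mathfrak p$. As $M$ is Noetherian, it has a finite filtration with quotients of this kind. So we may assume that $M$ is killed by a prime $\mathfrak p$ and is torsion free over $\bR[t]/\mathfrak p$.

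Write $M=\Lambda^p/I$, and filter it by the images of $\bC[t]^p\otimes F_l$. By the Jacobian criterion and generic freeness, there is $f\in\bR[t]\setminus\mathfrak p$ such that:
\begin{enumerate}
\item $\mathfrak p\bR[t]_f$ is generated by real polynomials $g_1,\dots,g_s$, whose differentials are independent at all complex points where $f\neq0$;
\item the graded pieces of $\operatorname{gr}M_f$ are projective over the smooth ring $R:=\bC[t]_f/(g_1,\dots,g_s)$.
\end{enumerate}
By induction $M/fM$ is good. By Lemmas \ref{completion} and \ref{frechet}(2), it is enough to show that $P_\bullet\otimes_\Lambda\cS_U$ is good.

Let $Y\subset U$ be the Nash manifold $\{g_1=\dots=g_s=0\}$, embedded as a closed set by $t\mapsto(t,1/f(t))$. By Lemma \ref{hadamard}, applied $s$ times, the Koszul complex of $g_1,\dots,g_s$ on $\cS_U$ is a resolution of $\cS_Y:=\cS(Y\times\bR^N)$. Hence
$$\Tor^\Lambda_\bullet(M,\cS_U)=\Tor^{R\otimes A}_\bullet(M_f,\cS_Y).$$
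If $Q_\bullet$ is a resolution of $M_f$ by finitely generated projective $R\otimes A$-modules, this isomorphism is induced by a chain map $P_\bullet\to Q_\bullet$ and by restriction to $Y\times\bR^N$. So it comes from a continuous quasi-isomorphism. By Lemma \ref{frechet}(1) it is enough to find one $Q_\bullet$ for which $Q_\bullet\otimes_{R\otimes A}\cS_Y$ is good. We may treat each connected component of $\operatorname{Spec}R$ separately.

By (2), the kernels $J_l$ of the maps $R^p\otimes F_l\to M_f$ are direct summands. Their fibers are systems of relations $J(t)$ with a constant Hilbert function. Define $T_j$ over $R$ by the formulas of Proposition \ref{standard}. The maps involved have constant rank and $R$ is reduced. So the $T_j$ are subbundles of $R\otimes E_j$, and their fibers form the standard complexes $\gamma(t)$ of the $J(t)$. The sequences of Proposition \ref{standard} become bounded complexes of vector bundles that are exact on fibers, so they are exact. Thus $Q_\bullet:=T_\bullet\otimes A$ resolves $M_f$.

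By \ref{compact} and Theorem \ref{split}, the complexes $\gamma(t)$ lie in a compact translation invariant set of $q$-split complexes. Their projections $p_j$ are Nash on $Y$. Proposition \ref{stability}(2) gives tempered families $h_j$, which act on $Q_\bullet\otimes_{R\otimes A}\cS_Y$ and satisfy $h_{j-1}\delta+\delta h_j=1$ for $j>q$. So this complex is exact in degrees above $q$. Its boundaries of degree $q$ form the kernel of $1-\delta h_q$, which is closed. \qed

In the next three corollaries the Levi form of $V$ is {\bf positive definite}.

\subsection{Corollary}\label{flat}
$\cS$ is a flat $\Lambda$-module, and every matrix over $\Lambda$ has closed range on Schwartz functions. So $M\mapsto\cS(M)$ is an exact functor to Fr\'echet spaces.

Proof: This is Theorem \ref{main} with $q(V)=0$. \qed

\subsection{Corollary (solvability)}\label{solvable}
Let $\Lambda$ act on $\cS^*$ from the right, by transposition. Let $P$ be an $a\times b$ matrix over $\Lambda$, and let $\eta\in(\cS^*)^b$. Then $\xi P=\eta$ has a solution $\xi\in(\cS^*)^a$ if and only if $\eta Q=0$ for every column $Q\in\Lambda^b$ with $PQ=0$.

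Proof: Necessity is clear. By flatness the kernel of $P:\cS^b\to\cS^a$ is the sum of the spaces $Q\cS$, so $\eta$ vanishes on it. As $P\cS^b$ is closed, the open mapping theorem shows that $Pu\mapsto\eta(u)$ is continuous. Extend this functional by the Hahn--Banach theorem. \qed

\subsection{Corollary (extension of solutions)}\label{extension}
Let $U\subset\bR^k$ be Zariski open. For every $M$, extension by zero is a closed embedding $M\otimes_\Lambda\cS_U\to\cS(M)$. Consequently the restriction $\Hom_\Lambda(M,\cS^*)\to\Hom_\Lambda(M,\cS_U^*)$ is onto.

Proof: We may assume that $U=\{f\neq0\}$ with $f\neq0$. Let $M'$ be the quotient of $M$ by the elements killed by powers of $f$. As $f$ is invertible on $\cS_U$, we have $M\otimes_\Lambda\cS_U=M'\otimes_\Lambda\cS_U$. By Theorem \ref{main} and Lemma \ref{completion}, the sequence
$$0\to M'\otimes_\Lambda\cS_U\to\cS(M')\to M'\otimes_\Lambda\widehat\cS$$
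is exact and its last two terms are Fr\'echet spaces. So the first term is Hausdorff, hence Fr\'echet, and its map to $\cS(M')$ is a closed embedding. This map factors through $\cS(M)$, which gives the first assertion. The second follows from the Hahn--Banach theorem. \qed

Finally we show that the Levi index is the right bound. Define $q_-(V)$ in the same way as $q(V)$, but requiring $\Lev$ to be negative definite on the commutative subspace.

\subsection{Proposition}\label{sharp}
The flat dimension of $\cS$ over $\Lambda$ lies between $q_-(V)$ and $q(V)$. In particular $\cS$ is not flat if $\Lev$ takes a negative value on $V$. For each $d$, one has $q_-=q$ on an open dense set of $d$-dimensional subspaces of $\cL_N$.

Proof: The upper bound is Theorem \ref{main}. Let $L\subset V$ be commutative and negative definite, of dimension $s$. By the Koszul resolution, $\Tor^\Lambda_s(\Lambda/L\Lambda,\cS)$ is the common kernel of $L$ on $\cS$. By \ref{coordinates}(1) it contains a Gaussian.

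Now restrict to the open dense set of those $V$ on which the commutator has maximal rank. There $q$ is upper semicontinuous, by compactness of Grassmannians. Also $q_-$ is lower semicontinuous, because commutative subspaces persist when the rank is constant. So the set where $q_-=q$ is open. It is dense, as $q(V)\leq q_-(\sigma_\eps V)\leq q(\sigma_\eps V)\leq q(V)$ for small $\eps>0$. \qed

{\bf Further work.} We do not know whether the flat dimension always equals $q_-(V)$. The main case left open is that of the holomorphic operators $z_j,\partial/\partial z_j$ on $\bC^n$, whose Levi form is zero. Our results apply to the operators $z_j-\eps\,\partial/\partial\bar z_j$ and $\partial/\partial z_j-\eps\bar z_j$ for every $\eps>0$, but the compactness arguments give no rate as $\eps\to0$. Theorem \ref{main} handles null directions only when they are central, as the coordinates $t$ are.

\appendix
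\section{Proof of Proposition \ref{standard}}\label{appendix}

The argument follows the usual proof that a Quot scheme is bounded. Let $\widetilde A:=\bigoplus_{l\geq0}F_l$ be the Rees algebra. A system of relations is the same as a graded right submodule $J\subset\widetilde A^p$.

Choose a basis $v_1,\dots,v_d$ of $V$. The ordered monomials $v^\alpha$ with $|\alpha|\leq l$ form a basis of $F_l$. Order them by degree and then lexicographically, and extend the order to the monomials of $\bC^p\otimes F_l$. Since $v^\alpha v^\beta-v^{\alpha+\beta}$ has degree less than $|\alpha|+|\beta|$, this order defines a multiplicative filtration of $\widetilde A$, finite in each degree. The associated graded ring is $R_0=\bC[w_0,\dots,w_d]$, where $v^\alpha\in F_l$ corresponds to $w_0^{l-|\alpha|}w^\alpha$. The associated graded module of $J$ is a monomial submodule $\operatorname{in}J\subset R_0^p$ with Hilbert function $H$.

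There are only finitely many monomial submodules with Hilbert function $H$ (cf. \cite{Mac}). Otherwise a diagonal argument gives a sequence of distinct ones that is eventually constant in each degree. Its limit is a submodule with Hilbert function $H$. Being finitely generated, the limit is contained in almost all the members of the sequence, and so is equal to them. This is a contradiction.

By \cite[Proposition 1.1]{EG}, if $L$ is a finitely generated graded $R_0$-module, then for all large $m$ the minimal free resolution of the truncation $L_{\geq m}$ is linear: its $j$-th term is generated in degree $m+j$. Choose an $m$ that works for all our monomial modules. The resolution of $(\operatorname{in}J)_{\geq m}$ may be taken multigraded, and its length is at most $d+1$.

Lift the generators of $(\operatorname{in}J)_{\geq m}$ to $J_{\geq m}$. This gives a map from a filtered graded free $\widetilde A$-module to $J_{\geq m}$ which is onto on associated graded modules. The filtrations are finite in each degree. So the map is onto, and the associated graded module of its kernel is the kernel of the associated graded map. Repeating this step, we get a free resolution
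$$\cdots\to T'_2\otimes\widetilde A(-m-1)\to T'_1\otimes\widetilde A(-m)\to J_{\geq m}\to0,$$
where the $T'_j$ are finite dimensional spaces, zero for $j>d+2$.

Exactness in degree $m$ identifies $T'_1$ with $J_m=T_1$. Exactness in degree $m+j$ identifies $T'_{j+1}$ with the kernel of the differential on $T'_j\otimes F_1$, which by induction is $T_{j+1}$. Under these identifications the differential is $\delta$, and the part of degree $m+l$ is the sequence in the statement. Taking the alternating sums of dimensions for $l=0,1,2,\dots$ determines $\dim T_1,\dim T_2,\dots$ from $H$. \qed

\end{document}
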